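\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On the Accuracy of Taylored Value Functions at All Loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tayloring replaces the Bellman equation of a controlled Markov chain by a differential equation that retains only the first two moments of the jumps. We prove that the price of this replacement is polylogarithmic per period. For chains on $\Z^d$ or $\Z_+^d$ with discount factor $\alpha$, Lipschitz rewards and slowly varying, uniformly elliptic moments, the optimal value and the Taylored value differ by at most $(1-\alpha)^{-1}\log^{O(1)}\frac1{1-\alpha}$. A discrete-review policy computed from the two moments has an optimality gap of the same order. The drift need not be small, so one bound covers underloaded, critically loaded and overloaded systems. No smoothness of the value function is assumed, and the corners of the orthant contribute no extra term. For polynomial costs and large initial states, the gap is a $1-\alpha$ fraction of the optimal value up to logarithms. This is the rate that Braverman, Gurvich and Huang obtained conditionally on a Lipschitz Hessian and apart from corner terms. The proof rests on a new estimate: the third derivative of a mollified value function is small \emph{on average along every near-optimal path}.
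\end{abstract}

\section{Introduction}

A Brownian model of a dynamic program is useful to the extent that its solution can be trusted in the original system. Braverman, Gurvich and Huang \cite{BGH} gave this question a general form. They start from the Bellman equation
\[
V(x)=\max_{u\in\cU(x)}\Big\{r_u(x)+\alpha\sum_yP^u_{x,y}V(y)\Big\}
\]
and expand $V(y)$ to second order around $x$. The result is the Taylored control problem (TCP),
\begin{equation}\label{eq:TCP}
0=\max_{u\in\cU(x)}\Big\{r_u(x)+\alpha\mu_u(x)'DV(x)+\frac\alpha2\,\mathrm{trace}\big(\sigma_u^2(x)D^2V(x)\big)-(1-\alpha)V(x)\Big\},
\end{equation}
where $\mu_u$ and $\sigma_u^2$ are the first and second moments of one jump. Write $\delta=1-\alpha$.

The bound in \cite{BGH} on the relative optimality gap has two parts. The first is $\delta^\beta$, where $\beta$ is the H\"older exponent of the Hessian of the TCP solution. The second accounts for time spent near corners of the state space. The desired rate $\delta$ corresponds to $\beta=1$ and a negligible corner term. PDE theory supplies only some unspecified $\beta>0$, and it does so after the corners have been smoothed.

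We obtain the rate $\delta$, up to logarithms, with neither qualification. It is easiest to describe in absolute terms. Suppose the reward is $1$-Lipschitz, as a linear holding cost is, and measure errors per period, that is, multiplied by $\delta$. A first-order (fluid) expansion can be off by $\delta^{-1/2}$. For the second-order expansion, the standard argument mollifies the value function at a scale $h$. This costs $h$ in reward and leaves a third derivative of size $\delta^{-1}h^{-2}$, so it yields $\delta^{-1/3}$ at best. Theorem~\ref{thm:main} shows that the error is $\log^{O(1)}(1/\delta)$, both for the value and for an explicit policy. An error of order one is unavoidable.

The improvement comes from estimating the third derivative only where it is used. Take a near-optimal path $X$ and translate it by a vector $z$, keeping the same actions. The translated path loses about $|z|$ per period, so it is near-optimal too. Hence $V(X_t+z)$ is almost a martingale, after rewards are added, for all $z$ at once. Differencing in $z$ shows that the derivatives of $V$ along the path are almost martingales as well. A martingale that stays bounded for a long time must have small increments. Since the noise is nondegenerate, this bounds each derivative by the preceding one, and a summation over scales bounds the third derivative. The drift plays no role in this step. It also suffices to translate \emph{into} the orthant, which is why corners cause no difficulty.

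\paragraph{\bf Optimality gaps in queues.} The closest earlier work is \cite{BGH} and its continuation by Zhang and Gurvich \cite{ZG}, whose guarantees assume a drift of order $\sqrt\delta$. Gaps of this kind were first studied for particular queues by Ata and Gurvich \cite{AG}. Huang and Gurvich \cite{HG} proved bounds for the single-server queue that hold across load regimes. For networks, Budhiraja and Ghosh \cite{BG} proved convergence of value functions in heavy traffic, without a rate. Ata and Kumar \cite{AK} proved asymptotic optimality under resource pooling; see \cite{AGHS} for a recent account of how Brownian solutions are turned into policies. The periodic reviews and safety stocks in our policy come from Harrison \cite{Har} and Maglaras \cite{Mag}.

\paragraph{\bf Error bounds for Bellman equations.} Translating and then mollifying a value function is Krylov's method of shaking the coefficients \cite{K99,K00}. It underlies the rates in \cite{BJ,JPR}. Rates for uniformly elliptic equations appear in \cite{CS}. These results concern a fixed equation on the diffusion scale, where a drift of order one per period would be unbounded. Weighting derivatives by the law of the optimal path is in the spirit of Evans's adjoint method \cite{Ev}. Our integration by parts is that of Bismut, Elworthy and Li \cite{EL}. The new ingredient is Lemma~\ref{lem:third}, which combines these ideas across scales and applies to every near-optimal control.

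\paragraph{\bf Notation.} We write $|\cdot|$ for the Euclidean norm of vectors and tensors, and $\one=(1,\dots,1)$. Inequalities between vectors are componentwise. The vector $Z$ is standard normal, and $N(m,\Sigma)$ is the normal law. The constants $\gamma,\Gamma>0$ may change from line to line. They depend only on $d$ and on the parameters $\lambda,\fj$ below, and not on the number of actions. Throughout, $\alpha\ge1/2$ and
\[
n=\log(1/\delta),\qquad \ell=n^{100},\qquad \ba=e^{-\delta\ell}.
\]

\section{The Taylored problem and its accuracy}

Consider a controlled chain on $\mathbb S=\Z^d$ or $\Z_+^d$ with a finite action set $\cU$ and optimal discounted reward $V_*$. Action $u$ is available on a nonempty closed set $A_u\subseteq\R^d$ satisfying $A_u+\R^d_+\subseteq A_u$, and $\cU(x)=\{u:x\in A_u\}$. For example, serving buffer $i$ requires $x_i\ge1$.

The functions $r_u,\mu_u,\sigma^2_u$ are defined on $\R^d$. For $x\in\mathbb S\cap A_u$ they give the reward and the moments
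\[
\mu_u(x)=\sum_yP^u_{x,y}(y-x),\qquad \sigma^2_u(x)=\sum_yP^u_{x,y}(y-x)(y-x)'.
\]

\begin{assumption}[primitives]\label{as}
Jumps have size at most $\fj$. For all $u$ and $x$, we have $|\mu_u(x)|\le\fj$ and $\lambda I\preceq\sigma_u^2(x)\preceq\fj^2I$, where $\lambda>0$. Each $r_u$ is $L$-Lipschitz and $|r_u|\le L/\delta$. The functions $\mu_u$ and $\sigma_u^2$ are $\kappa$-Lipschitz, and one of the following holds.
\begin{itemize}
\item[(a)] (No constraints.) Every $A_u$ equals $\R^d$, and $\kappa\le\gamma_0\delta$ for a sufficiently small $\gamma_0=\gamma_0(d,\lambda,\fj)$.
\item[(b)] (Idling is allowed.) Some action $u^\circ$ has $A_{u^\circ}=\R^d$ and $\mu_{u^\circ}\ge\lambda\one$, and $\kappa\le\delta/n^{101}$.
\end{itemize}
\end{assumption}

In particular $\kappa=0$ is allowed. Higher moments of the jumps may depend on the state in an arbitrary way.

\subsection{Boundaries}

Put $b_u=\alpha\mu_u$ and $a_u=\alpha\sigma_u^2$. We define the Taylored value as the value of the control problem whose Bellman equation is \eqref{eq:TCP}:
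\[
\hV(x)=\sup\,\E_x\int_0^\infty e^{-\delta t}r_{U_t}(X_t)\,dt,\qquad dX_t=b_{U_t}(X_t)\,dt+a_{U_t}(X_t)^{1/2}dW_t .
\]
The supremum is over weak solutions with $U_t\in\cU(X_t)$. We impose no separate boundary condition. If the diffusion empties a buffer, the actions that draw on that buffer become unavailable, exactly as in the chain.

It is convenient to run the chain in continuous time as well. Let it move at the points $\tau_1,\tau_2,\dots$ of a Poisson clock of rate $\alpha$, with rewards accruing continuously and discounted at rate $\delta$. Under a predictable control its payoff is $\alpha^{-1}\sum_{i\ge1}\E\,e^{-\delta\tau_i}r_{U_{\tau_i}}(X_{\tau_i-})$. The factor $e^{-\delta\tau_i}$ turns the density of $(\tau_1,\dots,\tau_i)$ into $\alpha^i$ times the density for a clock of rate one. So a continuous-time policy has the same payoff as the discrete-time policy that simulates a rate-one clock and uses the action prescribed at each ring. Conversely, a stationary policy has the same payoff in both formulations.

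\subsection{A Taylored policy}

The policy solves a version of the TCP in which each action is held for $\ell$ units of time. Define the margin of an action, and a penalty for a small margin, by
\[
m_u(x)=\sup\{t:x-t\one\in A_u\},\qquad p_u(x)=\exp\Big(\frac{\ell^3-m_u(x)}{\ell^2}\Big).
\]
Thus $p_u=0$ when $A_u=\R^d$, and always $m_u(x+z)\ge m_u(x)+\min_iz_i$. Let
\[
G_{x,u}f(y)=\E f\big(y+\ell b_u(x)+\sqrt\ell\,a_u(x)^{1/2}Z\big),
\]
and let $V$ be the unique bounded solution of
\begin{equation}\label{eq:block}
V(x)=\max_{u\in\cU}\big\{\ell\,[r_u(x)-Lp_u(x)]+\ba\,G_{x,u}V(x)\big\}.
\end{equation}
It exists by contraction, because at least one action has no penalty.

\medskip\noindent\textbf{Policy $\pi$.} At time $k\ell$, $k=0,1,\dots$:
\begin{enumerate}
\item Draw an independent $\xi_k\sim N(0,\ell^{1/2}I)$ and put $Y_k=X_{k\ell}+\xi_k$.
\item Let $u_k$ be a maximizer in \eqref{eq:block} at $Y_k$.
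\item Use $u_k$ until time $(k+1)\ell$. If $m_{u_k}(X_t)\le0$ at some time in this interval, use $u^\circ$ for the rest of it.
\end{enumerate}
The policy depends on the transition probabilities only through $\mu$ and $\sigma^2$. We write $V_\pi$ for its value in the chain.

\subsection{The optimality-gap bound}

\begin{theorem}[accuracy of Tayloring]\label{thm:main}
Under Assumption \ref{as}, for every $x\in\mathbb S$,
\[
|V_*(x)-\hV(x)|+\big(V_*(x)-V_\pi(x)\big)\le\frac{\Gamma L}{1-\alpha}\,\log^{600}\Big(\frac1{1-\alpha}\Big).
\]
\end{theorem}

The exponent $600$ results from generous parameter choices, and we have not tried to reduce it.

\begin{remark}[TCP-equivalent chains]
Two chains with the same rewards, action sets and moment functions have the same $\hV$ and the same $\pi$. Their optimal values therefore agree up to the bound in Theorem \ref{thm:main}, and a single policy is near-optimal for both.
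\end{remark}

\begin{corollary}[vanishing discount]\label{cor}
Let $k\ge1$. Replace the condition on rewards in Assumption \ref{as} by $|r_u(y)|\le C(1+|y|)^k$, with local Lipschitz constant at most $C(1+|y|)^{k-1}$. Build $\pi$ from rewards truncated as in the proof. Then
\[
|V_*(x)-\hV(x)|+\big(V_*(x)-V_\pi(x)\big)\le\Gamma\,n^{600+k}\,(|x|+1/\delta)^k .
\]
If also $r_u(y)\le-|y|^k/C$, then for $|x|\ge1/(1-\alpha)$ the left side is at most
\[
\Gamma\,(1-\alpha)\log^{600+k}\Big(\frac1{1-\alpha}\Big)\,|V_*(x)|.
\]
Here $\Gamma$ depends also on $C$ and $k$.
\end{corollary}

\section{Third derivatives along near-optimal paths}\label{sec:third}

From now on $L=1$, by scaling. We also take $\delta$ smaller than a constant depending on $d,\lambda,\fj$. For larger $\delta$ the theorem follows from $|r_u|\le1/\delta$. Note that $|V|\le2\delta^{-2}$.

\begin{lemma}[translation]\label{lem:lip}
For all $x,y\in\R^d$ and $u\in\cU$,
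\begin{align}
|V(x)-V(y)|&\le\Gamma\delta^{-1}(|x-y|+\ell),\label{eq:lip}\\
V(y)-\ba G_{x,u}V(y)&\ge\ell\,[r_u(x)-p_u(y)]-\Gamma\ell^2|y-x|.\label{eq:shift}
\end{align}
\end{lemma}

Let $X$ be either the continuous-time chain or the diffusion, started at $x$ and run under any feasible control $U$. Let $J$ be its payoff. Put $b_t=b_{U_t}(X_{t-})$, $a_t=a_{U_t}(X_{t-})$ and
\[
\cL_tf=b_t'Df+\tfrac12\mathrm{trace}(a_tD^2f).
\]
In both cases $X_t=x+\int_0^tb_s\,ds+M_t$. Here $M$ is a martingale with predictable covariation $\int a_t\,dt$ and jumps of size at most $\fj$.

For a random signed measure $B$ on $[0,\infty)$, put
\[
\av B=\delta\,\E\int_{[0,\infty)} e^{-\delta t}B(dt).
\]
A process $g_t$ is identified with the measure $g_t\,dt$. If $g_t(y)$ or $B(dt,y)$ depends on a point $y$, then $g(z)$ and $B(z)$ inside $\av\cdot$ mean evaluation at $y=X_t+z$.

\paragraph{Fields.} A \emph{field} is an adapted family of functions $f_t:\R^d\to\R$, with a deterministic initial value $f_{0-}$. We require each of these functions to be bounded by $2\delta^{-2}$ and to satisfy \eqref{eq:lip}. Given a base scale $h\ge1$, define for $j=0,1,\dots$
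\[
H_j=h(1+1/n)^{j/2},\qquad f^j_t(y)=\E_Z\,f_t\big(y+n^2H_j\one+H_jZ\big).
\]
The offset $n^2H_j\one$ makes this, in effect, an average over upward translations.

We also require that $f^j_t$ and its derivatives in $y$ be right-continuous in $t$, and continuously differentiable in $t$ between multiples of $\ell$ with derivatives of size $O(\delta^{-2})$. This is evident for the two fields used below. The \emph{residual} is the measure
\[
B^j(dt,y)=-d_tf^j_t(y)+(\delta-\cL_t)f^j_t(y)\,dt .
\]

\paragraph{Norms.} Put $\varrho_j=\ell^2+n^2H_j$ and $w_j(z)=1+|z|/\varrho_j$, and define
\[
\|g\|_j=\sup_{z\ge-\ell^2\one}\frac{\av{|g(z)|}}{w_j(z)},\qquad T_j=\|D^3f^j\|_j .
\]
For measures, $|\cdot|$ is the total variation. Note that $\|g\|_j\le\|g\|_{j+1}\le2\|g\|_j$.

Let $R$ be a random measure on $[0,\infty)$ that represents the rewards. It does not depend on $z$ or $j$, and $|R|([t,t+1])\le\delta^{-4}$. Define
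\[
\Delta=\delta f_{0-}(x)-\av R,\qquad S_j=\|B^j-R\|_j,\qquad j_*=2\lceil3n\rceil .
\]
Thus $\Delta$ is the amount per period by which the rewards fall short of the field's initial value.

\begin{lemma}[third-derivative estimate]\label{lem:third}
Let $\theta\ge1$ and $n^{20}\theta\le h\le\ell^3$. Suppose that
\begin{equation}\label{eq:hyp}
\|(B^j-R)^-\|_j\le\Gamma(\ell\varrho_j+\theta T_{j-1})\qquad\text{for all }j\ge1 .
\end{equation}
Then
\begin{align}
T_j&\le n^{16}\big(\Delta^+/h+\ell^3\big),&&j\ge j_*,\label{eq:T}\\
S_j&\le\Gamma\big(\Delta^++\ell\varrho_j+\theta T_{j-1}\big),&&j\ge1,\label{eq:S}\\
\Delta&\ge-\Gamma\big(\ell\varrho_j+\theta T_{j-1}\big),&&j\ge1.\label{eq:D}
\end{align}
\end{lemma}

Condition \eqref{eq:hyp} says that the field is nearly a supersolution along the translates of the path. The important feature of \eqref{eq:T} is the small coefficient $n^{16}/h$ in front of the shortfall $\Delta^+$. It allows us to bound the shortfall by a fraction of itself. We apply the lemma twice.

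\begin{proposition}[no control does much better]\label{prop:up}
For the chain and for the diffusion, every feasible control satisfies $J\le V(x)+\ell^6/\delta$.
\end{proposition}

\begin{proposition}[the policy does not do much worse]\label{prop:low}
For the chain and for the diffusion, the policy $\pi$ satisfies $J\ge V(x)-2\ell^6/\delta$.
\end{proposition}

The two propositions place each of $V_*(x)$, $V_\pi(x)$ and $\hV(x)$ within $2\ell^6/\delta$ of $V(x)$. Since $\ell^6=n^{600}$, this proves Theorem \ref{thm:main}.

\section{Examples}

\begin{example}[a processing network at any load]
Consider a uniformized Markovian network with $d$ buffers. In each period, every buffer receives an external arrival with probability at least $\lambda$. An action assigns servers to nonempty buffers and may leave servers idle. Served jobs move to another buffer or leave, with fixed probabilities.

The moments depend only on the action, so $\kappa=0$. The external arrivals give $\sigma_u^2\succeq\lambda I$, and idling all servers is an action $u^\circ$ as in Assumption \ref{as}(b). With linear holding costs, Corollary \ref{cor} bounds the optimality gap by $\Gamma n^{601}(|x|+1/\delta)$. The bound is uniform over arrival and service rates with given $\lambda$. It requires no stability, heavy-traffic or resource-pooling condition.
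\end{example}

\begin{example}[what cannot be improved]
Take the uncontrolled simple random walk on $\Z$, started at $0$.

(i) Let $r(x)=-\mathrm{dist}(x,\Z)$. Then $V_*(0)=0$ while $\hV(0)\le-\gamma/\delta$. So the bound on $|V_*-\hV|$ in Theorem \ref{thm:main} is sharp up to the logarithms.

(ii) Let $r(x)=-\min(|x|,1/\delta)$. A first-order expansion gives the value $0$, while $V_*(0)$ is of order $-\delta^{-3/2}$. The second-order term is therefore needed.

(iii) Let $r(x)=x$, and extend the zero drift off the integers by $\mu(x)=(\kappa/\pi)\sin^2(\pi x)$, with $\kappa\le1$. Then $V_*(0)=0$, while
\[
\hV(0)=\delta^{-1}\int_0^\infty e^{-\delta t}\alpha\,\E\mu(X_t)\,dt\ge\gamma\kappa\,\delta^{-2}.
\]
So Corollary \ref{cor} fails if $\kappa$ exceeds $\delta$ by more than a polylogarithmic factor. Some slow-variation condition, stronger than the Lipschitz condition in \cite{BGH}, is needed for a bound of this order.
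\end{example}

\section{Final comments}

\paragraph{The policy.} Theorem \ref{thm:main} concerns the review policy $\pi$. We do not prove the same gap for the pointwise maximizer in \eqref{eq:TCP}. The review period and the perturbation $\xi_k$ supply the small factor in the proof of Proposition \ref{prop:low}.

\paragraph{Degenerate noise and other boundaries.} We use ellipticity under every action. This excludes, for instance, a tandem line whose second buffer has no external arrivals. We also use that adding content to a buffer never removes an action. Finite buffers and forced non-idling are not covered.

\paragraph{Logarithms.} The large exponent makes the theorem an asymptotic statement. We do not know the best exponent. A bound without logarithms would be of particular interest, since it would carry over to long-run average rewards.

\begin{thebibliography}{99}\small
\bibitem{AGHS} B. Ata, J. Guang, J. M. Harrison, N. Si. Diffusion-based policies for dynamic control of stochastic processing networks. arXiv:2608.14289, 2026.
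\bibitem{AG} B. Ata, I. Gurvich. On optimality gaps in the Halfin--Whitt regime. \emph{Ann. Appl. Probab.} 22, 2012.
\bibitem{AK} B. Ata, S. Kumar. Heavy traffic analysis of open processing networks with complete resource pooling: asymptotic optimality of discrete review policies. \emph{Ann. Appl. Probab.} 15, 2005.
\bibitem{BJ} G. Barles, E. R. Jakobsen. Error bounds for monotone approximation schemes for parabolic Hamilton--Jacobi--Bellman equations. \emph{Math. Comp.} 76, 2007.
\bibitem{BGH} A. Braverman, I. Gurvich, J. Huang. On the Taylor expansion of value functions. \emph{Oper. Res.} 68, 2020. arXiv:1804.05011.
\bibitem{BG} A. Budhiraja, A. P. Ghosh. Controlled stochastic networks in heavy traffic: convergence of value functions. \emph{Ann. Appl. Probab.} 22, 2012.
\bibitem{CS} L. A. Caffarelli, P. E. Souganidis. A rate of convergence for monotone finite difference approximations to fully nonlinear, uniformly elliptic PDEs. \emph{Comm. Pure Appl. Math.} 61, 2008.
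\bibitem{EL} K. D. Elworthy, X.-M. Li. Formulae for the derivatives of heat semigroups. \emph{J. Funct. Anal.} 125, 1994.
\bibitem{Ev} L. C. Evans. Adjoint and compensated compactness methods for Hamilton--Jacobi PDE. \emph{Arch. Ration. Mech. Anal.} 197, 2010.
\bibitem{Har} J. M. Harrison. The BIGSTEP approach to flow management in stochastic processing networks. In \emph{Stochastic Networks: Theory and Applications}, Oxford, 1996.
\bibitem{HG} J. Huang, I. Gurvich. Beyond heavy-traffic regimes: universal bounds and controls for the single-server queue. \emph{Oper. Res.} 66, 2018.
\bibitem{JPR} E. R. Jakobsen, A. Picarelli, C. Reisinger. Improved order 1/4 convergence for piecewise constant policy approximation of stochastic control problems. \emph{Electron. Commun. Probab.} 24, 2019.
\bibitem{K99} N. V. Krylov. Approximating value functions for controlled degenerate diffusion processes by using piece-wise constant policies. \emph{Electron. J. Probab.} 4, 1999.
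\bibitem{K00} N. V. Krylov. On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. \emph{Probab. Theory Related Fields} 117, 2000.
\bibitem{Mag} C. Maglaras. Discrete-review policies for scheduling stochastic networks: trajectory tracking and fluid-scale asymptotic optimality. \emph{Ann. Appl. Probab.} 10, 2000.
\bibitem{vdG} S. van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23, 1995.
\bibitem{ZG} A. B. Z. Zhang, I. Gurvich. A low-rank approximation for MDPs via moment coupling. arXiv:2009.08966.
\end{thebibliography}

\section*{Appendix}

We use Bernstein's inequality for martingales (see \cite{vdG}). If a real martingale $N$ starts at $0$, has jumps of size at most $c$, and has predictable variation at most $v$, then
\[
\mathbb P\big(\sup_t|N_t|\ge y\big)\le2\exp\Big(-\frac{y^2}{2(v+cy)}\Big).
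\]

Call an event \emph{negligible} if its probability is at most $\Gamma e^{-\gamma n^2}$. Every quantity that we integrate over such an event is bounded in $L^2$ by a fixed power of $1/\delta$. By the Cauchy--Schwarz inequality, the contribution is smaller than any power of $\delta$. These contributions are only ever multiplied by fixed powers of $1/\delta$. They are absorbed in the additive terms of our estimates, and we do not display them.

We also use the following consequence of differentiating a normal density. Suppose $|f(x)-f(y)|\le\Lambda(|x-y|+\ell)$ and $\gamma s^2I\preceq\Sigma\preceq\Gamma s^2I$. Then
\begin{equation}\label{eq:der}
\big|D^i\big(N(m,\Sigma)*f\big)\big|\le\Gamma\Lambda(s+\ell)\,s^{-i},\qquad i=1,2,3 .
\end{equation}

\paragraph{Proof of Lemma \ref{lem:lip}.} Let $\Lambda$ be the least constant such that $|V(x)-V(y)|\le\Lambda(|x-y|+\ell)$ for all $x,y$. It is finite because $V$ is bounded. Interpolate linearly between two pairs $(b,a)$ and apply \eqref{eq:der}. This gives
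\begin{equation}\label{eq:mis}
|G_{x,u}V-G_{x',u}V|\le\Gamma\Lambda\ell^2\kappa\,|x-x'| .
\end{equation}
Suppose we know that $\Lambda\le\Gamma/\delta$, which is \eqref{eq:lip}. Then \eqref{eq:shift} follows from \eqref{eq:block} at $y$, from \eqref{eq:mis}, and from $\kappa\le\Gamma\delta$. It remains to bound $\Lambda$.

In case (a), the map $x\mapsto a_u(x)^{1/2}$ is $\Gamma\kappa$-Lipschitz. The operator in \eqref{eq:block} therefore maps $K$-Lipschitz functions to functions with Lipschitz constant $\ell+\ba(1+\Gamma\kappa\ell)K$. For $\gamma_0$ small this is at most $\ell+e^{-\delta\ell/2}K$. Value iteration shows that $V$ is $4/\delta$-Lipschitz.

In case (b), let $\Lambda_+\ge0$ be the least constant such that $V(x)-V(x+z)\le\Lambda_+(|z|+\ell)$ for all $x$ and all $z\ge0$. At $x+z$, use the action that is optimal at $x$. Its penalty does not increase, so \eqref{eq:mis} gives
\[
V(x)-V(x+z)\le\ell|z|+\ba\Lambda_+(|z|+\ell)+\Gamma\Lambda\ell^2\kappa|z| .
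\]
Hence $\Lambda_+\le\Gamma(1+\Lambda\ell\kappa)/\delta$.

Next fix $x,y$, and choose an integer $i$ with $i\ell$ comparable to a large multiple of $|x-y|+\ell$. Apply $u^\circ$ for $i$ steps of the Gaussian chain in \eqref{eq:block}, starting from $x$. The drift is at least $\lambda\one/2$ per unit of time. So the final state $X'$ satisfies $X'\ge y$ outside a negligible event, and $\E|X'-y|\le\Gamma i\ell$. Since $|r_u|\le1/\delta$ and $(1-\ba^i)|V|\le2i\ell/\delta$,
\[
V(x)\ge\E V(X')-3i\ell/\delta\ge V(y)-\Gamma(\Lambda_++1/\delta)\,i\ell .
\]
Thus $\Lambda\le\Gamma/\delta+\Gamma\Lambda\ell\kappa/\delta$. Since $\ell\kappa/\delta\le1/n$, we conclude that $\Lambda\le\Gamma/\delta$. \qed

\paragraph{Proof of Lemma \ref{lem:third}.} For a function $g$, let $[g](y)=\sup_{|y'-y|\le h/n}|g(y')|$. Note that $h/n\ge\fj$. Put $\eta_j=\sqrt n/H_j$.

\emph{Step 1: passing between adjacent scales.} We have $f^j(y)=\E f^{j-1}(y+Z_j)$, where $Z_j$ is normal with covariance $s^2I$ and $s=H_{j-1}/\sqrt n$. Each coordinate of $\E Z_j$ lies between $nH_{j-1}/3$ and $nH_{j-1}/2$.

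For $i\le4$, consider the $i$th derivative of the density of $Z_j$, translated by at most $h/n\le s$. It is bounded by $\Gamma s^{-i}$ times the density of $N(\E Z_j,4s^2I)$. Outside a negligible set, the latter law is carried by vectors $y\ge0$ with $|y|\le\Gamma\varrho_j$. For such $y$, translation by $y$ preserves the range $z\ge-\ell^2\one$, and $w_{j-1}(z+y)\le\Gamma w_j(z)$. Consequently, for $j\ge1$,
\begin{equation}\label{eq:dom}
\big\|[D^{3+i}f^j]\big\|_j\le\Gamma\eta_j^iT_{j-1}\quad(0\le i\le4),\qquad
\|D^iB^j\|_j\le\Gamma\eta_j^iS_{j-1}\quad(i=3,4).
\end{equation}
For the second bound, note that derivatives of a density have integral zero, so $R$ may be subtracted from $B^{j-1}$.

In the same way,
\[
D^3f^{j+1}(y)-D^3f^j(y)=\E\int_0^1D^4f^j(y+vZ_{j+1})\,Z_{j+1}\,dv
\]
and $\|\cdot\|_j\le\|\cdot\|_{j+1}$ give
\begin{equation}\label{eq:step}
T_j\le T_{j+1}+\Gamma nH_j\,\|D^4f^j\|_j .
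\end{equation}

\emph{Step 2: the size of the residual.} Fix $z$. Let $\partial$ be a partial derivative of any order, and let $g=\partial f^j$. By It\^o's formula,
\begin{equation}\label{eq:ito}
d\big(e^{-\delta t}g_t(X_t+z)\big)=-e^{-\delta t}\big\{\partial B^j(dt,X_t+z)-\varepsilon_t\,dt\big\}+dm_t,
\end{equation}
where $m$ is a martingale and $|\varepsilon_t|\le\Gamma[D^3g_t](X_t+z)$. The term $\varepsilon_t$ is the Taylor remainder of the jumps. It vanishes for the diffusion.

Take $g=f^j$, integrate over $[0,\infty)$ and take expectations. By \eqref{eq:lip} and \eqref{eq:dom}, for $j\ge1$ and $z\ge-\ell^2\one$,
\begin{equation}\label{eq:mean}
\big|\av{B^j(z)-R}-\Delta\big|\le\Gamma(\varrho_j+T_{j-1})\,w_j(z).
\end{equation}
This holds for every choice of $R$, with the corresponding $\Delta$. A signed measure satisfies $|\nu|=\nu+2\nu^-$, so \eqref{eq:hyp} and \eqref{eq:mean} imply \eqref{eq:S}. At $z=0$ they imply \eqref{eq:D}.

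\emph{Step 3: integration by parts.} Let $g$ be a third partial derivative of $f^j$. Put
\[
F_t=e^{-\delta t}g_t(X_t+z),\qquad \Phi_t=e^{-\delta t}Dg_t(X_t+z).
\]
Write \eqref{eq:ito} for these two processes as $dF=-dA+dm$ and $d\Phi=-dA'+dm'$.

Fix $s\ge0$, let $\tau=n^{10}H_j^2$, and put $N=\int_s^{s+\tau}a_t^{-1}dM_t$. The predictable covariation of $m$ with $\int a^{-1}dM$ has density $\Phi_t+e_t$, where $|e_t|\le\Gamma e^{-\delta t}[D^2g_t](X_t+z)$. For the diffusion $e_t=0$. For the chain, expand each jump of $g$ to first order and use that $a_t$ is $\alpha$ times the second moment of a jump.

Write $\E_s$ for conditional expectation at time $s$. Since $\E_sN=0$,
\[
\E_s\int_s^{s+\tau}(\Phi_t+e_t)\,dt=\E_s\big[(m_{s+\tau}-m_s)N\big]=\E_s\big[(F_{s+\tau}+A_{s+\tau}-A_s)N\big].
\]
Moreover $\Phi_s=\E_s[\Phi_t+A'_t-A'_s]$ for $t\ge s$. By Bernstein's inequality, $|N|\le n\sqrt\tau$ outside a negligible event. Therefore
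\[
|\Phi_s|\le\frac n{\sqrt\tau}\,\E_s\Big[|F_{s+\tau}|+\int_s^{s+\tau}|dA|\Big]+\E_s\int_s^{s+\tau}|dA'|+\frac1\tau\,\E_s\int_s^{s+\tau}|e_t|\,dt .
\]

Take expectations and integrate against $\delta\,ds$. Each time $t$ lies in $(s,s+\tau]$ for a set of $s$ of length at most $\tau$. Using \eqref{eq:dom}, we obtain
\begin{align}
\|D^4f^j\|_j&\le\Gamma\Big(\frac n{\sqrt\tau}\,T_j+\big(n\sqrt\tau\,\eta_j^3+\tau\eta_j^4\big)(S_{j-1}+T_{j-1})+\eta_j^2T_{j-1}\Big)\notag\\
&\le\Gamma\Big(\frac{T_j}{n^4H_j}+\frac{n^{12}}{H_j^2}(S_{j-1}+T_{j-1})\Big).\label{eq:four}
\end{align}
We use this only when $H_j\le\delta^{-1/2}$, so $\tau$ is bounded by a power of $1/\delta$.

\emph{Step 4: summing over scales.} Combine \eqref{eq:step}, \eqref{eq:four} and \eqref{eq:S}. For $j\ge2$ with $H_j\le\delta^{-1/2}$,
\[
T_j\le\Big(1+\frac\Gamma{n^3}\Big)T_{j+1}+\frac{\Gamma n^{13}}{H_j}\Big(\Delta^++\ell\varrho_j+\theta(T_{j-1}+T_{j-2})\Big).
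\]
There are at most $\Gamma n^2$ such indices, so the product of the factors $1+\Gamma/n^3$ is bounded. If $H_j>\delta^{-1/2}$, then $T_j\le\Gamma$ by \eqref{eq:der}. Also $\ell\varrho_j/H_j\le2\ell^3$. With $\bar T_j=\sup_{i\ge j}T_i$, it follows that for $j\ge2$
\[
\bar T_j\le\Gamma n^{15}\big(\Delta^+/h+\ell^3\big)+\Gamma n^{15}\frac\theta h\,\bar T_{j-2}.
\]
The coefficient of $\bar T_{j-2}$ is at most $\Gamma n^{-5}\le1/e$. Start from the crude bound $\bar T_0\le\Gamma\delta^{-2}$ and iterate $\lceil3n\rceil$ times. The crude term is reduced to at most $\Gamma\delta$, and \eqref{eq:T} follows. \qed

\paragraph{Proof of Proposition \ref{prop:up}.} Take
\[
f_t=f_{0-}=V(\cdot+2\ell^3\one),\qquad R(dt)=r_{U_t}(X_t)\,dt,\qquad h=\ell^3,\qquad\theta=\ell^2 .
\]
We verify \eqref{eq:hyp}. Fix $t$, $j\ge1$ and $z\ge-\ell^2\one$. Write $u=U_t$ and $\psi=(\delta-\cL_t)f^j$, so that $B^j(dt,y)=\psi(y)\,dt$. In what follows $X_t$ and $u$ are held fixed.

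Let $\bar\ell=(1-\ba)/\delta$, and let $W'$ have law $\bar\ell^{-1}\int_0^\ell e^{-\delta s}N(sb_t,sa_t)\,ds$. Differentiating in $s$ the Gaussian semigroup generated by $\cL_t$ gives
\[
\E\,\psi(y+W')=\bar\ell^{-1}\big(f^j(y)-\ba G_{X_t,u}f^j(y)\big).
\]
Put $W=W'-\E W'$ and take $y=X_t+z-\E W'$. The right side is then an average of $\bar\ell^{-1}(V-\ba G_{X_t,u}V)$ over the points
\[
y+2\ell^3\one+H_j(n^2\one+Z).
\]

Feasibility means that $m_u(X_t)\ge0$. Outside a negligible event $n^2\one+Z\ge0$. The margin of $u$ at these points is then at least $2\ell^3-\ell^2-\fj\ell\ge\ell^3$, and so $p_u\le1$ there. Apply \eqref{eq:shift}, noting that $\varrho_j\ge\ell^3$ and $(\ell/\bar\ell-1)|r_u|\le\Gamma\ell$. This yields
\[
\E\,\psi(X_t+z+W)\ge r_u(X_t)-\Gamma\ell\varrho_jw_j(z).
\]

We have $\E W=0$ and $\E|W|^2\le\Gamma\ell^2$. Also $|W|\le n\ell\le h/n$ outside a negligible event. Taylor's formula and \eqref{eq:der} therefore give
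\[
|\E\,\psi(\cdot+W)-\psi|\le\Gamma\ell^2[D^2\psi]\le\Gamma\ell^2\big(1+[D^3f^j]+[D^4f^j]\big).
\]
By \eqref{eq:dom}, whose proof does not use \eqref{eq:hyp}, condition \eqref{eq:hyp} holds with $\theta=\ell^2$.

Here $\Delta=\delta V(x+2\ell^3\one)-\delta J$. If $\Delta<0$, then \eqref{eq:T} gives $T_{j_*}\le n^{16}\ell^3$. Since $H_{j_*+1}\le\Gamma h$, \eqref{eq:D} with $j=j_*+1$ gives $\Delta\ge-\Gamma n^{16}\ell^5$. This lower bound is trivial when $\Delta\ge0$. Finally $\delta|V(x+2\ell^3\one)-V(x)|\le\Gamma\ell^3$ by \eqref{eq:lip}. Hence $\delta J\le\delta V(x)+\ell^6$. \qed

\paragraph{Proof of Proposition \ref{prop:low}.} Write $X_{(k)}=X_{k\ell}$, $G_k=G_{Y_k,u_k}$, $r_k=r_{u_k}(Y_k)$ and $p_k=p_{u_k}(Y_k)$. For random variables $c_k$, put
\[
\av{c}_*=\delta\sum_k\ba^k\,\E c_k .
\]
This is $\av\cdot$ applied to the measure with mass $c_k$ at time $k\ell$. Note that $\av1_*\le2/\ell$.

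The maximizer in \eqref{eq:block} is at least as good as an unpenalized action, so $p_k\le\Gamma\delta^{-2}$. Hence $m_{u_k}(Y_k)\ge\ell^3/2$. By Bernstein's inequality, a switch to $u^\circ$ during a given review period is negligible.

\emph{Step 1: the field.} Let $(b^k,a^k)$ be the coefficients of $u_k$ at $Y_k$, and let $\cL^k$ be the corresponding operator. Put $f_{0-}=V$. For $t\in[k\ell,(k+1)\ell)$ and $v=(k+1)\ell-t$, put
\[
f_t(y)=e^{-\delta v}\,\E_Z V\big(y+vb^k+\sqrt v\,(a^k)^{1/2}Z\big).
\]
The residual $B^j$ has two parts. At time $k\ell$ it has an atom, which is the mollification of $V-\ba G_kV$. Between reviews it has density $(\cL^k-\cL_t)f^j_t$. By \eqref{eq:der} and $\E|X_t-Y_k|\le\Gamma\ell$,
\begin{equation}\label{eq:dens}
\big\langle\,\sup_y|(\cL^k-\cL_t)f^j_t(y)|\,\big\rangle\le\Gamma\kappa\ell\cdot\delta^{-1}\ell\le\Gamma\ell^2 .
\end{equation}

Let $R$ have atoms $R_k=\ell(r_k-p_k)$, and let $R'$ have atoms $R'_k=\ell(r_k-e^2p_k)$, at the times $k\ell$. Let $\Delta$ and $\Delta'$ be the corresponding shortfalls. Take $\theta=1$, and choose $h$ so that $H_{j_*+1}=\ell^{1/4}$. Then $h\ge\gamma n^{25}$.

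Let $z\ge-\ell^2\one$. Outside a negligible event, the points $y=X_{(k)}+z+H_j(n^2\one+Z)$ satisfy $y\ge Y_k-2\ell^2\one$. At these points $p_{u_k}(y)\le e^2p_k$. So \eqref{eq:shift} and \eqref{eq:dens} show that \eqref{eq:hyp} holds for $R'$. Put $T=\max(T_{j_*},T_{j_*+1})$, and let $S=S_{j_*+1}$ be computed with $R'$. Lemma \ref{lem:third} gives
\begin{equation}\label{eq:TS}
T\le\Gamma n^{-9}(\Delta')^++n^{16}\ell^3,\qquad S\le\Gamma\big((\Delta')^++\ell^3+T\big).
\end{equation}

Since $r$ is $1$-Lipschitz and bounded by $1/\delta$, we have $|\av{\ell r}_*-\delta J|\le\Gamma\ell$. With $P=\av{\ell p}_*\ge0$, this gives
\begin{equation}\label{eq:DJ}
|\Delta-(\delta V(x)-\delta J)-P|\le\Gamma\ell .
\end{equation}
The policy $\pi$ is feasible, so Proposition \ref{prop:up} and \eqref{eq:DJ} imply $P\le\Delta+2\ell^6$. Therefore
\begin{equation}\label{eq:DD}
\Delta'=\Delta+(e^2-1)P\le e^2\Delta+\Gamma\ell^6 .
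\end{equation}

\emph{Step 2: the loss at reviews.} Let $\varphi=N(0,\ell^{1/2}I)$ be the law of $\xi_k$. At level $j=j_*+1$, the shift $z_0=-n^2\ell^{1/4}\one$ cancels the offset, so that $f^j(\cdot+z_0)=\varphi*f$. For $|y|\le\Gamma n\sqrt\ell$, the shift $z_0+y$ is in the range of the norms and $w_j(z_0+y)\le\Gamma$.

Define
\[
v_k(y)=V(X_{(k)}+y),\qquad q_k(y)=\ba G_kV(X_{(k)}+y),\qquad s_k=v_k-q_k-R_k .
\]
Since $u_k$ is a maximizer at $Y_k$, we have $s_k(\xi_k)=0$. Let $\xi'_k$ be an independent copy of $\xi_k$. Apply \eqref{eq:mean} for $R$ at $z_0$, and use \eqref{eq:dens}. This gives
\begin{equation}\label{eq:loss}
\Delta\le\av{s_k(\xi_k')}_*+\Gamma(T+\ell^2).
\end{equation}

Let $\chi=N(0,\ell^{2/3}I)$. The function $v_k$ is independent of the exchangeable pair $(\xi_k,\xi_k')$. Hence $v_k$ and $\chi*v_k$ have the same mean at $\xi_k$ as at $\xi_k'$. It follows that
\[
\E s_k(\xi'_k)=\E[s_k(\xi_k')-s_k(\xi_k)]=\E[q_k(\xi_k)-q_k(\xi'_k)]=\E[\psi_k(\xi_k)-\psi_k(\xi_k')],
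\]
where
\[
\psi_k=q_k-\chi*v_k=(q_k-\chi*q_k)-\chi*(v_k-q_k).
\]
Outside a negligible event, $\xi_k$ and $\xi'_k$ lie in the ball $\mathcal B=\{|y|\le n\ell^{1/4}\}$. Thus
\begin{equation}\label{eq:psi}
\av{s_k(\xi'_k)}_*\le2n\ell^{1/4}\Big\langle\sup_{\mathcal B}|D\chi*(v_k-q_k)|+\sup_{\mathcal B}|D(q_k-\chi*q_k)|\Big\rangle_* .
\end{equation}

For the first term, write $\chi=N(0,(\ell^{2/3}-\ell^{1/2})I)*\varphi$ and differentiate the first factor. The radius of $\mathcal B$ is at most $\ell^{1/3}$, so
\[
\sup_{\mathcal B}|D\chi*(v_k-q_k)|\le\Gamma\ell^{-1/3}\int|\varphi*(v_k-q_k)(y)-R_k'|\;N(0,4\ell^{2/3}I)(dy).
\]
The integrand is the size of the atom of $B^j(z_0+y)-R'$ at time $k\ell$. The first term in \eqref{eq:psi} therefore has average at most $\Gamma\ell^{-1/3}S$.

For the second term, $\chi$ is centered, so Taylor's formula gives
\[
\sup_{\mathcal B}|D(q_k-\chi*q_k)|\le\Gamma\ell^{2/3}Q_k,\qquad Q_k=\sup_{|y|\le\sqrt\ell}|D^3q_k(y)| .
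\]
To bound $Q_k$, let $t=k\ell+s$ with $s\in[\ell/2,\ell)$. The Gaussian semigroup property gives
\[
q_k(y)=e^{-\delta s}\int(\varphi*f_t)(X_{(k)}+y+y')\;N\big(sb^k,\;sa^k-\ell^{1/2}I\big)(dy').
\]
The covariance here is comparable to $\ell I$. Given the information at review $k$, Markov's inequality shows that
\[
|X_t-X_{(k)}-sb^k|\le\Gamma\sqrt\ell
\]
with probability at least $1/2$. On this event, a comparison of normal densities gives
\[
Q_k\le\Gamma\int|D^3(\varphi*f_t)(X_t+y)|\;N(0,\Gamma\ell I)(dy).
\]
The variable $Q_k$ is known at review $k$. So $\E Q_k$ is at most twice the expectation of the right side. Averaging over $s\in[\ell/2,\ell)$ and summing over $k$ yields $\av Q_*\le\Gamma T/\ell$. The second term in \eqref{eq:psi} therefore has average at most $\Gamma\ell^{-1/3}T$.

\emph{Step 3: conclusion.} By \eqref{eq:loss}, \eqref{eq:psi} and the last two bounds,
\[
\Delta\le\Gamma n\ell^{-1/12}(S+T)+\Gamma(T+\ell^2).
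\]
Now $n\ell^{-1/12}\le n^{-7}$. By \eqref{eq:TS} and then \eqref{eq:DD},
\[
\Delta\le\Gamma n^{-7}(\Delta')^++\ell^4\le\Gamma n^{-7}\Delta^++\Gamma n^{-7}\ell^6+\ell^4 .
\]
Since $\Delta$ is finite, it follows that $\Delta\le\ell^6$. Finally, \eqref{eq:DJ} and $P\ge0$ give $\delta V(x)-\delta J\le2\ell^6$. \qed

\paragraph{Proof of Corollary \ref{cor}.} Let $\varrho=\Gamma(|x|+n/\delta)$ with $\Gamma$ large. Replace $r_u$ by $r_u\circ\Pi$, where $\Pi$ is the projection onto the ball of radius $\varrho$ around the origin. The truncated rewards satisfy Assumption \ref{as} with $L=\Gamma\delta\varrho^k$. Theorem \ref{thm:main} bounds the errors in the truncated problem by $\Gamma n^{600}\varrho^k$.

Under any control, $|X_t|\le|x|+\fj t+|M_t|$. By Bernstein's inequality, leaving the ball before time $n/\delta$ is negligible. Later times contribute at most
\[
\Gamma\int_{n/\delta}^\infty e^{-\delta t}(|x|+t)^k\,dt\le\Gamma\varrho^k .
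\]
So truncation changes every payoff by at most $\Gamma\varrho^k$, for the chain and for the diffusion. This proves the first claim.

For the second claim, the chain satisfies $|X_t|\ge|x|/2$ during the first $|x|/(2\fj)$ periods. When $|x|\ge1/\delta$, these periods have total discounted weight at least $\gamma/\delta$. Hence $|V_*(x)|\ge\gamma|x|^k/\delta$. \qed

\end{document}
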